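\documentclass{lmcs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\kw}[1]{\mathtt{#1}}
\newcommand{\fun}{\rightarrow}
\newcommand{\defeq}{\triangleq}
\newcommand{\I}{\kw{I}}
\newcommand{\Univ}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Groth}{\mathcal{S}}
\newcommand{\El}{\mathcal{E}\!\ell}
\newcommand{\size}[2]{\lVert#1\rVert_{#2}}
\DeclareMathOperator{\Id}{\kw{Id}}
\DeclareMathOperator{\Path}{\kw{Path}}
\DeclareMathOperator{\Lift}{\kw{Lift}}
\DeclareMathOperator{\Meth}{\kw{Meth}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\refl}{\kw{refl}}
\DeclareMathOperator{\Jel}{\kw{J}}
\DeclareMathOperator{\tr}{\kw{tr}}
\DeclareMathOperator{\ap}{\kw{ap}}
\DeclareMathOperator{\apd}{\kw{apd}}
\DeclareMathOperator{\coe}{\kw{coe}}
\DeclareMathOperator{\pnt}{\kw{pt}}
\DeclareMathOperator{\pth}{\kw{path}}
\DeclareMathOperator{\ind}{\kw{ind}}
\DeclareMathOperator{\rec}{\kw{rec}}
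\DeclareMathOperator{\res}{\kw{res}}

\title{Modelling Judgemental Computation Rules for Path Constructors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  In the type theory of the HoTT Book, the eliminator of a higher
  inductive type computes judgementally on point constructors, but
  only propositionally on path constructors. We show that the rules
  for path constructors can consistently be made judgemental as well,
  with the action of functions on paths defined by path induction just
  as in the Book. We construct a model in Kan fibrations whose
  univalent universes are closed under a general scheme of such types,
  including the circle, pushouts, truncations and localisations. In
  Voevodsky's simplicial model the judgemental rule fails, already for
  the circle.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:int}

Higher inductive types~\cite[Chapter~6]{HoTT} extend Martin-L\"of type
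theory with types that are generated by identifications as well as by
elements. The basic example is the circle, generated by a point
$\kw{base}$ and an identification $\kw{loop}$ of that point with
itself. Given a family $P$ over the circle, an element
$b:P\,\kw{base}$ and an identification
$\ell:\Id(\tr^P\kw{loop}\,b,\,b)$, the eliminator produces a
dependent function $f$. One expects it to satisfy two computation
rules:
\begin{equation}
  \label{eq:circle}
  f\,\kw{base}\equiv b
  \qquad\qquad
  \apd f\,\kw{loop}\equiv\ell
\end{equation}
The HoTT Book adopts the first as a judgemental equality, but weakens
the second to an identification~\cite[Section~6.2]{HoTT}. The
transport operation $\tr$ and the action on paths $\apd$ are defined
by path induction, and a judgemental equation involving them has
lacked a justification; see also~\cite[Section~2.2.6]{vanDoorn}.
Lumsdaine and Shulman~\cite{LS} obtain strict rules for
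\emph{primitive} versions of dependent identity types and of $\apd$,
and lose strictness when they pass to the defined versions. Cubical
type theories have strict rules for path types~\cite{CHM,CH}, where
again the action on paths is primitive. This leaves the question of
whether~\eqref{eq:circle}, read with the Book's definitions, is
consistent with a hierarchy of univalent universes. In this paper we
prove that it is. More generally, we give a model in which types have
their usual homotopical meaning and in which the rules are judgemental
for a scheme of point and path constructors that allows parameters,
recursion and infinitary arguments (Theorem~\ref{thm:main}).

There is an obstruction to overcome. The second rule
in~\eqref{eq:circle} says that $\ell$ can be recovered from $f$, so
$P$ must have at least as many sections as there are choices of
$\ell$. In Section~\ref{sec:rules}, after stating the rules, we show
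that this fails in Voevodsky's simplicial model~\cite{KL}, however the
circle and path induction are interpreted there. Our remedy is to
control how many simplices each homotopy class contains.
Section~\ref{sec:minsat} considers the two extremes, minimal
fibrations and \emph{saturated} ones. In Section~\ref{sec:marked} we
define universes of Kan fibrations that carry marks and are saturated
next to each mark. In Section~\ref{sec:id} we interpret identity types
by whole path spaces for marked types and by minimal models of path
spaces for the others. A counting argument then lets us choose path
induction so that $\apd f\,p$ is obtained from $f\circ p$ by applying
a trivial fibration. With this in hand, Section~\ref{sec:hit}
constructs the higher inductive types and their eliminators. It also
treats some constructors of higher dimension, including those of the
spheres and the torus. Section~\ref{sec:rel} discusses earlier work
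and the questions that we leave open.

\section{Kan Families}
\label{sec:kan}

We work in ZFC with inaccessible cardinals $\kappa_0<\kappa_1<\cdots$
and write $\Groth_n$ for the Grothendieck universe of sets of rank
less than $\kappa_n$. By a \emph{model} of a type theory we mean a
category with families (CwF) that has strictly stable structure for
each of its rules~\cite{Hofmann}.

A \emph{family} $X$ over a simplicial set $\Gamma$ assigns a set
$X_\gamma$ to each simplex $\gamma\in\Gamma_k$ and, functorially, a
function $X_\gamma\fun X_{\gamma\theta}$ to each simplicial operator
$\theta:[m]\fun[k]$. We pass freely between a family and its
projection $X\fun\Gamma$. The family is \emph{Kan} if this projection
is a Kan fibration and has \emph{level} $n$ if every $X_\gamma$ is in
$\Groth_n$. Its \emph{size} at $\gamma$ is the cardinal
\[
  \size{X}{\gamma}\defeq\aleph_0+\sum\nolimits_\theta|X_{\gamma\theta}|
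\]
Note that $\size{X}{\gamma\theta}\leq\size{X}{\gamma}$. We write
$X|\Gamma'$ for the pullback of $X$ along a map $\Gamma'\fun\Gamma$.

As in~\cite{OP}, we often describe constructions in the internal
extensional type theory of simplicial sets, writing $(x:A)\fun B$ and
$(x:A)\times B$ for dependent products and sums. Such constructions
are stable under substitution. The interval $\I=\Delta^1$ has
end-points $0,1$ and a minimum operation $\sqcap$.

We use the standard theory of Kan fibrations~\cite{GJ}. In particular:
pullback along a Kan fibration preserves weak equivalences; pushouts
along monomorphisms are invariant under weak equivalence (the glueing
lemma); Kan fibrations are closed under unions of chains and under
dependent products along Kan fibrations; and trivial fibrations are
closed under all dependent products. We also need two results of
Voevodsky~\cite[proofs of Theorems~2.2.1 and~3.4.1]{KL}.

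\begin{thm}[\textbf{Extending fibrations and equivalences}]
  \label{thm:vv}
  Call a Kan family $X$ \emph{small} if each $|X_\gamma|<\kappa_n$.
  \begin{enumerate}
  \item Every small Kan family over a horn $\Lambda\subseteq\Delta^k$
    is isomorphic to the restriction of one over $\Delta^k$.
  \item Let $\Gamma'\subseteq\Gamma$, let $X'$ and $Y$ be small Kan
    families over $\Gamma'$ and $\Gamma$, and let
    $f':X'\fun Y|\Gamma'$ be a weak equivalence over $\Gamma'$. Then
    there are a small Kan family $X$ over $\Gamma$ and a weak
    equivalence $X\fun Y$ over $\Gamma$ whose restriction is
    isomorphic to $f'$.
  \end{enumerate}
\end{thm}

For a Kan family $X$ over $\Gamma$ and $\gamma\in\Gamma_k$,
restriction to the boundary is a Kan fibration between Kan complexes
\begin{equation}
  \label{eq:bdry}
  \Map_\Gamma(\Delta^k,X)\fun\Map_\Gamma(\partial\Delta^k,X)
\end{equation}
whose domain has $X_\gamma$ as its set of vertices. We write
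$x\approx x'$ if $x,x'\in X_\gamma$ lie in the same component of the
same fibre of~\eqref{eq:bdry}, that is, if they are fibrewise
homotopic relative to their common boundary. The equivalence classes
of $\approx$ are called the \emph{classes} of $X$ at $\gamma$. Maps
over $\Gamma$ preserve $\approx$, and in a trivial fibration any two
elements of $X_\gamma$ with the same boundary are in the same class.
We use three further standard facts.
\begin{enumerate}
\item[(H1)] If an edge of the base of~\eqref{eq:bdry} has a lift from
  $x$ to $y$, and $x'\approx x$ and $y'\approx y$, then it has a lift
  from $x'$ to $y'$.
\item[(H2)] Let $g:X\fun Y$ be a weak equivalence of Kan families over
  $\Gamma$. If $b:\partial\Delta^k\fun X$ and $y\in Y_\gamma$ has
  boundary $g\circ b$, then some $x\in X_\gamma$ with boundary $b$
  satisfies $g\,x\approx y$.
\item[(H3)] Degenerate simplices with the same boundary are
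  equal~\cite[Section~I.10]{GJ}.
\end{enumerate}
Here (H1) holds because the space of lifts of an edge is a Kan
fibration over the product of the two end fibres. For (H2), the map
$g$ is a fibre homotopy equivalence and so induces equivalences on the
fibres of~\eqref{eq:bdry}.

\section{The Rules}
\label{sec:rules}

Our base theory is that of~\cite[Appendix~A.2]{HoTT} with function
extensionality and univalence. It has cumulative Russell-style
universes $\Univ_n$ closed under $\Pi$-types (with $\eta$),
$\Sigma$-types, finite coproducts, a unit type, natural numbers and
identity types. The eliminator $\Jel$ computes judgementally on
$\refl$. We extend this theory with the higher inductive types
described by the following scheme.

\begin{defi}[\textbf{Signatures}]
  \label{def:sig}
  A \emph{signature} of level $n$ for a type $H$, in a given context
  of parameters, is a finite list of point constructors and a finite
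  list of path constructors, of the forms
  \[
    \pnt:(a:A)(g:B\,a\fun H)\fun H
    \qquad
    \pth:(c:C)(g:D\,c\fun H)\fun\Id(e_0,e_1)
  \]
  The types $A$, $B\,a$, $C$ and $D\,c$ are in $\Univ_n$ and do not
  mention $H$. The end-points $e_0$ and $e_1$ are \emph{point terms}:
  \[
    e::=g\,x\mid\pnt a\,(\lambda b.\,e)
  \]
  where $\pnt$ is any of the point constructors, and $x$ and $a$ are
  terms that mention neither $H$ nor $g$. We display one recursive
  argument $g$, but a constructor may have any finite number of them,
  including none. An argument of type $H$ is treated as one of type
  $1\fun H$.
\end{defi}

The scheme includes the circle, the interval, suspensions, pushouts,
propositional truncation, the hub-and-spoke definition of
$n$-truncation~\cite[Section~7.3]{HoTT}, W-types,
W-suspensions~\cite{Sojakova} and localisations~\cite{RSS}.

\begin{figure}
  \centering
  Operations defined by path induction, as
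  in~\cite[Lemmas~2.2.1, 2.3.1, 2.3.4]{HoTT}
  \begin{align*}
    \ap f\,p&\defeq\Jel\,(\lambda x\,y\,\_.\,\Id(f\,x,f\,y))\,
              (\lambda x.\,\refl)\,p\\
    \tr^Pp&\defeq\Jel\,(\lambda x\,y\,\_.\,P\,x\fun P\,y)\,
            (\lambda x\,u.\,u)\,p\\
    \apd f\,p&\defeq\Jel\,(\lambda x\,y\,z.\,\Id(\tr^Pz\,(f\,x),f\,y))\,
               (\lambda x.\,\refl)\,p
  \end{align*}
  Formation and introduction: $H:\Univ_n$, with the constructors of
  the signature.

  \medskip

  Elimination: for $P:H\fun\Univ_{n'}$ (any $n'$) and one method for
  each constructor,
  \begin{align*}
    m&:(a:A)(g:B\,a\fun H)(g':(b:B\,a)\fun P(g\,b))\fun P(\pnt a\,g)\\
    q&:(c:C)(g:D\,c\fun H)(g':(x:D\,c)\fun P(g\,x))\fun
       \Id(\tr^P(\pth c\,g)\,e_0',\;e_1')
  \end{align*}
  there is a function $f=\ind P\,m\,q:(h:H)\fun P\,h$.

  \medskip

  Computation:
  \[
    f(\pnt a\,g)\equiv m\,a\,g\,(f\circ g)
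    \qquad\qquad
    \apd f\,(\pth c\,g)\equiv q\,c\,g\,(f\circ g)
  \]
  Recursion: likewise for $f=\rec Z\,m\,q:H\fun Z$, with a type $Z$ in
  place of $P$,\\
  with $q$ valued in $\Id(e_0',e_1')$, and with $\ap$ in place of
  $\apd$.
  \caption{The rules}
  \label{fig:rules}
\end{figure}

The rules for a signature are collected in Figure~\ref{fig:rules}.
There $e':P\,e$ is defined by recursion on the point term $e$:
\[
  (g\,x)'\defeq g'\,x
  \qquad\qquad
  (\pnt a\,(\lambda b.\,e))'\defeq m\,a\,(\lambda b.\,e)\,(\lambda b.\,e')
\]
The computation rule for points gives $f\,e\equiv e'$ when $g'$ is
$f\circ g$, so the rule for paths is well typed.

\begin{thm}[\textbf{Main theorem}]
  \label{thm:main}
  The base theory, extended with the rules in Figure~\ref{fig:rules}
  for all signatures, has a model with the following properties.
  Contexts are simplicial sets; types are Kan families with some extra
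  data, and every Kan family of level $n$ underlies a type in
  $\Univ_n$; terms are sections; and identity types are deformation
  retracts of path spaces. In particular the extended theory is
  consistent.
\end{thm}

The proof occupies Sections~\ref{sec:minsat}--\ref{sec:hit}. First we
show why a new model is needed.

\begin{prop}[\textbf{Failure in the simplicial model}]
  \label{prop:nogo}
  Consider a model in simplicial sets in which every Kan family of
  level $0$ is isomorphic to a type, terms are sections, and identity
  types are path spaces. However $\Jel$ is interpreted, no
  interpretation of the circle satisfies both rules
  in~\eqref{eq:circle}.
\end{prop}
\proof Let $S$ interpret the circle. Choose a contractible Kan complex
$F$ of level $0$ with a vertex $b$, such that any two vertices are
joined by at least two edges (Definition~\ref{def:label} gives one,
with $\mu=2$). Let $P$ be the dependent product of $F$ along the
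monomorphism $\kw{base}:\Delta^0\fun S$. It is a trivial fibration over
$S$, its fibre at $\kw{base}$ is $F$, and a section of it is
determined by its value at $\kw{base}$. Take distinct edges
$\ell,\ell'$ from $\tr^P\kw{loop}\,b$ to $b$. By the first rule the
eliminator gives the same section for $(b,\ell)$ as for $(b,\ell')$.
The second rule then gives $\ell=\ell'$, a contradiction. \qed

This suggests making identity types as small as possible, but that
cannot be done everywhere. If $C$ is contractible, so is its
suspension, and a minimal identity type between the poles would be a
single point. Then $\ap f\,(\kw{merid}\,c)$ could not depend on $c:C$,
although the method for $\kw{merid}$ can. So we keep large identity
types for the higher inductive types, and admit only those families of
types that have enough simplices next to them.

\section{Minimal and Saturated Fibrations}
\label{sec:minsat}

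\begin{defi}[\textbf{Minimality and saturation}]
  A Kan family $X$ is \emph{minimal at} $\gamma$ if each of its
  classes at $\gamma$ has one element. It is \emph{saturated at}
  $\gamma$ if each of them has $\size{X}{\gamma}$ elements, which is
  the largest possible number.
\end{defi}

The first lemma is a relative form of the classical construction of
minimal fibrations~\cite[Section~I.10]{GJ}.

\begin{lem}[\textbf{Relative minimal models}]
  \label{lem:min}
  Let $Y\fun\Gamma$ be a Kan fibration and $X\subseteq Y$ a simplicial
  subset. There is a fibrewise strong deformation retract
  $M\subseteq Y$ containing $X$ such that each simplex of $M$ outside
  $X$ is the only element of $M$ in its class.
\end{lem}
\proof Suppose $M$ is defined below dimension $k$. Let $M_k$ consist
of $X_k$, the degeneracies of $M_{k-1}$, and one chosen element from
each class that contains neither kind of simplex and whose boundary
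lies in $M$. This gives a simplicial subset that meets every class
with boundary in $M$. A chosen element is the only element of $M$ in
its class. If $y\in M$ is degenerate and not in $X$, then one of its
faces is not in $X$. So any $y'\approx y$ in $M$ is neither in $X$ nor
chosen; hence it is degenerate and equals $y$ by (H3).

We build a fibrewise homotopy from the identity of $Y$ to a map into
$M$, constant on $M$, by induction over skeleta. Let $y\notin M$ be
non-degenerate. The homotopy on its boundary lifts to one from $y$ to
some $y_1$ with boundary in $M$. There is $y_2\in M$ with
$y_2\approx y_1$, and by (H1) we can take the lift to end at $y_2$.
\qed

Being a retract, $M$ is a Kan fibration over $\Gamma$. When $Y$ is
minimal everywhere, the next lemma amounts to an observation of
Quillen~\cite{Quillen}.

\begin{lem}[\textbf{Deforming an equivalence to a trivial fibration}]
  \label{lem:deform}
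  Let $g_0:X\fun Y$ be a weak equivalence of Kan families over
  $\Gamma$. Suppose that at each $\gamma$ either $Y$ is minimal, or
  every class of $X$ is infinite and has at least $|Y_\gamma|$
  elements. Let $X'\subseteq X$ be a simplicial subset with at most
  one element over each $\gamma$. Then $g_0$ is homotopic, over
  $\Gamma$ and relative to $X'$, to a trivial fibration $g$.
\end{lem}
\proof We define the homotopy by induction over skeleta, making it
constant on $X'$. Suppose it is defined below dimension $k$, and let
$c$ be a class of $X$ at $\gamma\in\Gamma_k$. Call $x\in c$ \emph{new}
if it is non-degenerate and not in $X'$. By (H3), at most two elements
of $c$ are not new. Pick $x_0\in c$ and lift the homotopy on its
boundary to one from $g_0\,x_0$ to some $y_0$. By (H1), for each new
$x\in c$ we may extend the homotopy over $x$ so that $g\,x$ is any
prescribed element of the class of $y_0$. If $Y$ is not minimal at
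$\gamma$, there are enough new elements to send them onto that class,
and we do so.

The resulting map $g$ sends each class of $X$ onto a class of $Y$;
where $Y$ is minimal this is automatic. It is a weak equivalence,
being homotopic to $g_0$. Given $b:\partial\Delta^k\fun X$ and a
simplex $y$ with boundary $g\circ b$, by (H2) some $x$ with boundary
$b$ has $g\,x\approx y$. Then $g\,x'=y$ for some $x'\approx x$. So $g$
lifts against all boundary inclusions. \qed

We obtain saturated families from cofree presheaves.

\begin{defi}[\textbf{Labels}]
  \label{def:label}
  Let $\mu$ assign a non-zero cardinal to each simplex of $\Gamma$.
  The family $L^\mu$ over $\Gamma$ is given by
  \[
    L^\mu_\gamma\defeq\prod\nolimits_\theta\mu(\gamma\theta)
    \qquad\qquad
    (u\theta)(\theta')\defeq u(\theta\theta')
  \]
\end{defi}

\begin{lem}
  \label{lem:label}
  The projection $L^\mu\fun\Gamma$ is a trivial fibration. Suppose
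  that $\mu(\gamma)=2^\nu$ with $\nu$ infinite, and that
  $\mu(\gamma\theta)\leq\mu(\gamma)$ for all $\theta$. Then
  $\size{L^\mu}{\gamma}\leq\mu(\gamma)$. If moreover $X\fun L^\mu$ is
  a Kan fibration and $\size{X}{\gamma}\leq\mu(\gamma)$, then $X$,
  regarded as a family over $\Gamma$, is saturated at $\gamma$.
\end{lem}
\proof A map $Z\fun L^\mu$ over $\Gamma$ is the same thing as a
function that gives each simplex of $Z$ over $\gamma$ a label in
$\mu(\gamma)$, with no compatibility condition. Such functions extend
along monomorphisms, which proves the first claim. The second follows
from $(2^\nu)^{\aleph_0}=2^\nu$. For the third, let $x\in X_\gamma$
lie over $u\in L^\mu_\gamma$. Varying only the component
$u(\mathrm{id})$ gives $\mu(\gamma)$ elements $u'$ with the same
boundary as $u$, and so with $u'\approx u$. Lifting these homotopies
relative to the boundary gives $\mu(\gamma)$ distinct elements in the
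class of $x$. \qed

\section{Marked Types}
\label{sec:marked}

\begin{defi}[\textbf{The CwF of marked Kan families}]
  \label{def:type}
  A \emph{type} of level $n$ over $\Gamma$ is a Kan family of level
  $n$, together with a set of vertices of $\Gamma$ called
  \emph{marked}, such that the family is saturated at every simplex
  that has at least one marked vertex. A simplex is \emph{fully
    marked} if all its vertices are marked. The \emph{terms} of a type
  are the sections of its family. Substitution is by re-indexing the
  family and taking the inverse image of the marked vertices.
\end{defi}

All the conditions can be checked one simplex of $\Gamma$ at a time.
So, as in the construction of Hofmann and Streicher~\cite{HS}, types
of level $n$ over $\Gamma$ are the same as maps $\Gamma\fun\V_n$,
where $(\V_n)_k$ is the set of types of level $n$ over $\Delta^k$. We
have $\V_n\subseteq\V_{n+1}$. Put $\V\defeq\bigcup_n\V_n$ and let
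$\El\fun\V$ be the generic Kan family. The simplices of $\V_n$, and
those of $\El$ over them, are elements of $\Groth_n$.

Every Kan family of level $n$ becomes a type if we mark no vertices.
We interpret $\Pi$-types, $\Sigma$-types, finite coproducts, the unit
type and the natural numbers by the usual operations on underlying
families~\cite{Hofmann}, with no vertices marked. These operations
preserve Kan families and levels, and satisfy the required equations
strictly.

\begin{lem}[\textbf{Extending types}]
  \label{lem:ext}
  Let $\Gamma'\subseteq\Gamma$ and $A':\Gamma'\fun\V_n$. Let $X$ be a
  Kan family over $\Gamma$ with each $|X_\gamma|<\kappa_n$, and with
  an isomorphism of families $A'\cong X|\Gamma'$. Then $A'$ extends to
  some $A:\Gamma\fun\V_n$, and the isomorphism extends to a trivial
  fibration $A\fun X$ over $\Gamma$.
\end{lem}
\proof Let $\mu(\gamma)$ be $1$ if $\gamma\in\Gamma'$ and
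$2^{\size{X}{\gamma}}$ otherwise, and put
$A\defeq X\times_\Gamma L^\mu$. The projection to $X$ is a trivial
fibration, and is an isomorphism over $\Gamma'$. By
Lemma~\ref{lem:label}, $A$ is saturated at every simplex outside
$\Gamma'$, and each $|A_\gamma|<\kappa_n$. Replace $A_\gamma$ by
$A'_\gamma$ if $\gamma\in\Gamma'$ and by its cardinal otherwise,
transporting the simplicial operators along bijections. (This is the
strictness construction of~\cite[Theorem~8.4]{OP}.) Finally, mark just
the vertices that are marked in $A'$. \qed

By Theorem~\ref{thm:vv}(1) and this lemma, $\V_n$ is a Kan complex. We
interpret $\Univ_n$ by the constant family $\V_n$ with no vertices
marked. It is a type of level $n+1$ whose terms are the types of level
$n$.

\section{Identity Types}
\label{sec:id}

\subsection{Formation and introduction}

Let $\El^2\defeq\El\times_\V\El$ be the simplicial set of triples
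$(A,a,b)$ with $A:\V$ and $a,b:A$. Over it we have the Kan family of
paths
\[
  \Path_A(a,b)\defeq\{p:\I\fun A\mid p\,0=a\wedge p\,1=b\}
\]
Apply Lemma~\ref{lem:min} to $\Path\fun\El^2$ and the simplicial
subset that consists of the constant paths and of all simplices over
fully marked simplices of $\V$. We get a Kan family
$\Id\subseteq\Path$ and a deformation retraction $r:\Path\fun\Id$ over
$\El^2$. We take $\Id_\sigma$ to be the actual set of simplices over
$\sigma$, so that these sets are pairwise disjoint. If $\sigma$ lies
over $\V_n$ then $\Id_\sigma\in\Groth_n$. Marking no vertices, we get
a map $\Id:\El^2\fun\V$ that preserves levels. It interprets identity
types, and $\refl$ is interpreted by constant paths. The construction
has three properties, for each simplex $\sigma$ of $\El^2$.
\begin{enumerate}
\item[(I1)] If $\sigma$ lies over a fully marked simplex of $\V$, then
  $\Id_\sigma=\Path_\sigma$.
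\item[(I2)] Otherwise $\Id$ is minimal at $\sigma$, because there is
  at most one constant path over $\sigma$.
\item[(I3)] If $\Id_\sigma$ is non-empty, then $\sigma$ is determined
  by its image under $\Id:\El^2\fun\V$.
\end{enumerate}

\subsection{Path induction}

We define $\Jel$ from an operation of coercion along paths of types.
There is much freedom in choosing such an operation, and we use that
freedom on paths of identity types.

\begin{thm}[\textbf{Coercion}]
  \label{thm:coe}
  There is an operation $\coe:(T:\I\fun\V)\fun T\,0\fun T\,1$ with the
  following properties.
  \begin{enumerate}
  \item If $T$ is constant, then $\coe T$ is the identity.
  \item Let $R$ be the simplicial set of tuples
    \[
      B:\I\fun\V\qquad s:(i:\I)\fun B\,i\qquad u:B\,0\qquad v:B\,1
      \qquad d:\Id_{B\,0}(s\,0,u)
    \]
    and consider the Kan families over $R$
    \[
      X\defeq\{t:(i:\I)\fun B\,i\mid t\,0=u\wedge t\,1=v\}
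      \qquad\qquad
      Y\defeq\Id_{B\,1}(s\,1,v)
    \]
    Then the map $X\fun Y$ that sends $t$ to
    $\coe\,(\lambda i.\,\Id_{B\,i}(s\,i,t\,i))\,d$ is a trivial
    fibration.
  \end{enumerate}
\end{thm}
\proof Let $W\defeq(T:\I\fun\V)\times T\,0$ and let $W'\subseteq W$ be
the part where $T$ is constant. The map $\El^\I\fun W$ is a trivial
fibration, so the section over $W'$ given by constant paths extends to
$W$. Evaluating it at $1$ gives an operation $\coe_0$ satisfying~(1).
Define
\[
  e:X\fun W
  \qquad\qquad
  e\,t\defeq(\lambda i.\,\Id_{B\,i}(s\,i,t\,i),\;d)
\]
and let $g_0\defeq\coe_0\circ e:X\fun Y$. We check three claims.

\emph{The map $e$ is a monomorphism.} A $k$-simplex of $X$ amounts to
a map $\sigma=(B,s,t):\Delta^k\times\I\fun\El^2$ and a lift $d$ of
$\sigma$ to $\Id$ over $\Delta^k\times\{0\}$. Since $\Id$ is Kan, $d$
extends over the whole prism. So $\Id$ is non-empty at every simplex
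in the image of $\sigma$, and by (I3) the composite $\Id\circ\,\sigma$
determines $\sigma$. This proves the claim. It also shows that if
$\Id\circ\,\sigma$ is constant along $\I$, then so is $\sigma$. Hence
$X'\defeq e^{-1}(W')$ has at most one element over each simplex of
$R$.

\emph{The map $g_0$ is a weak equivalence.} Let $R'$ be defined like
$R$, but without the component $v$. Then $X\fun R'$ is a pullback of
$\El^\I\fun W$. The map $Y\fun R'$ is a pullback of the source map
$\Id\fun\El$, which is a retract of the trivial fibration
$\Path\fun\El$. So $g_0$ is a map between trivial fibrations over
$R'$.

\emph{The counting hypothesis of Lemma~\ref{lem:deform} holds.} Let
$\delta\in R_k$, with first component $B:\Delta^k\times\I\fun\V$, and
let $\beta$ be the $k$-simplex $B|(\Delta^k\times\{1\})$ of $\V$. If
$\beta$ is not fully marked, then $Y$ is minimal at $\delta$ by (I2).
Suppose that it is fully marked. An element of $Y_\delta$ is
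determined by finitely many simplices of $\El$ over degeneracies of
$\beta$, so $|Y_\delta|\leq\size{\El}{\beta}$. Consider the
$(k+1)$-simplex
\[
  \tau\defeq\bigl((0,0),(0,1),(1,1),\ldots,(k,1)\bigr)
\]
of the prism $\Delta^k\times\I$. Its image $B\tau$ has $\beta$ as a
face, so it has a marked vertex and $\El$ is saturated at $B\tau$. An
element $t\in X_\delta$ is a section of $B$ over the prism. Now $\tau$
is a non-degenerate simplex of top dimension and is not in the
boundary of the prism. We can therefore replace $t\,\tau$ by any
element of its class while keeping $t$ fixed on all other
non-degenerate simplices, and the result is in the class of $t$. So
that class has at least
$\size{\El}{B\tau}\geq\size{\El}{\beta}$ elements, as required.

By Lemma~\ref{lem:deform}, $g_0$ is homotopic over $R$ and relative to
$X'$ to a trivial fibration $g$. Regard $\coe_0$ as a section of the
Kan family $T\,1$ over $W$. Since $e$ is a monomorphism, our homotopy
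is a fibrewise homotopy of this section over $e(X)$, and it is
constant on $e(X)\cap W'$. Extend it by the constant homotopy on $W'$,
and then to all of $W$ by the homotopy extension property. Its far end
is an operation $\coe$ that satisfies~(1) and has $\coe\circ e=g$.
\qed

Path induction now comes from coercion and the contraction of
singletons by a connection, as in~\cite{CCHM,OP}. For $p:\Id_A(a,b)$
and $i:\I$ put $p_i\defeq r(\lambda j.\,p(i\sqcap j)):\Id_A(a,p\,i)$.
Since $r$ is a retraction, $p_0=\refl$ and $p_1=p$. For a motive $M$
and $d:(x:A)\fun M\,x\,x\,\refl$, define
\begin{equation}
  \label{eq:J}
  \Jel M\,d\,p\defeq\coe\,(\lambda i.\,M\,a\,(p\,i)\,p_i)\,(d\,a)
\end{equation}
When $p$ is $\refl$ the path of types is constant, so
$\Jel M\,d\,\refl=d\,a$ by Theorem~\ref{thm:coe}(1). Thus we have
Martin-L\"of identity types, and $\tr$, $\ap$ and $\apd$ get their
meaning from Figure~\ref{fig:rules}.

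\begin{cor}[\textbf{The action on paths}]
  \label{cor:apd}
  In any context, given $P:A\fun\V$, $p:\Id_A(a,b)$, $u:P\,a$ and
  $v:P\,b$, let
  \[
    \Lift(P,p,u,v)\defeq\{t:(i:\I)\fun P(p\,i)\mid t\,0=u\wedge t\,1=v\}
  \]
  There is a trivial fibration
  $\rho:\Lift(P,p,u,v)\fun\Id(\tr^Pp\,u,\,v)$, stable under
  substitution, such that
  \[
    \apd f\,p=\rho(f\circ p)
  \]
  whenever $f:(x:A)\fun P\,x$ has $f\,a=u$ and $f\,b=v$. Likewise
  there is a stable trivial fibration
  $\rho':\Path_Z(u,v)\fun\Id_Z(u,v)$ with $\ap f\,p=\rho'(f\circ p)$
  for $f:A\fun Z$.
\end{cor}
\proof Let $\rho$ be the pullback of the map in
Theorem~\ref{thm:coe}(2) given by $B=P\circ p$,
$s=\lambda i.\,\tr^Pp_i\,u$ and $d=\refl$. These data do not involve
$f$, and by~\eqref{eq:J}
\[
  \apd f\,p=\coe\,(\lambda i.\,\Id_{P(p\,i)}(\tr^Pp_i\,u,\;f(p\,i)))\,\refl
  =\rho(f\circ p)
\]
For $\rho'$ take $B$ constant at $Z$, $s$ constant at $u$, and
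$d=\refl$. \qed

\subsection{Univalence}

\begin{thm}[\textbf{Univalent universes}]
  \label{thm:ua}
  The model satisfies function extensionality, and each $\Univ_n$ is
  univalent.
\end{thm}
\proof From $h:(x:A)\fun\Id(f\,x,g\,x)$ we get
$r(\lambda i\,x.\,h\,x\,i):\Id(f,g)$. Hence products of contractible
types are contractible, which implies function
extensionality~\cite[Theorem~4.9.5]{HoTT}.

For univalence it suffices to show that $(A:\Univ_n)\times(A\simeq B)$
is contractible for $B:\Univ_n$~\cite[Theorem~4.7.7]{HoTT}. Being an
equivalence is a proposition. So it is enough to identify $(A,f)$ with
$(B,\mathrm{id})$ in the type $(A:\Univ_n)\times(A\fun B)$, in the
context $\Gamma$ consisting of $A,B:\Univ_n$ and an equivalence
$f:A\fun B$. Identifications are paths, so $f$ is a fibre homotopy
equivalence. Over $\Gamma\times\partial\I$ take $(A,f)$ at $0$ and
$(B,\mathrm{id})$ at $1$. Theorem~\ref{thm:vv}(2) followed by
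Lemma~\ref{lem:ext} extends this to a type of level $n$ over
$\Gamma\times\I$ with a map to $B$. That is a path from $(A,f)$ to
$(B,\mathrm{id})$, and $r$ turns it into an identification. \qed

\section{Higher Inductive Types}
\label{sec:hit}

Fix a signature and let $\Gamma$ interpret its context of parameters.
We construct $H$ and its constructors once, over $\Gamma$, and the
eliminator once, over the context of its premises. All other instances
are defined by substitution, so stability is automatic.

\subsection{Formation and introduction}
\label{sec:form}

For a family $X$ over $\Gamma$, the families of arguments of the
constructors are
\[
  S(X)\defeq\coprod\nolimits_{\pnt}(a:A)\times(B\,a\fun X)
  \qquad
  Q(X)\defeq\coprod\nolimits_{\pth}(c:C)\times(D\,c\fun X)
\]
Both operations preserve inclusions and Kan families. Let $d$ be the
greatest depth to which point constructors are nested in an end-point.
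Let $\nu(\gamma)$ be the size at $\gamma$ of the coproduct of all the
families $A$, $C$, $(a:A)\times B\,a$ and $(c:C)\times D\,c$. Put
$\mu(\gamma)\defeq2^{\nu(\gamma)}$ and $L\defeq L^\mu$.

We define a continuous increasing chain of Kan fibrations
$H_\alpha\fun L$, indexed by ordinals and starting from
$H_0=\emptyset$. Write
\[
  S_\alpha\defeq\bigcup\nolimits_{\beta<\alpha}S(H_\beta)
  \qquad\qquad
  Q_\alpha\defeq\bigcup\nolimits_{\beta+d<\alpha}Q(H_\beta)
\]
These are Kan families over $\Gamma$. Along with $H_\alpha$ we define
maps $\pnt:S_\alpha\fun H_\alpha$ and
$\pth:Q_\alpha\times\I\fun H_\alpha$ over $\Gamma$, extending those at
earlier stages, such that the ends of $\pth$ are the values of $e_0$
and $e_1$. At limit ordinals we take unions.

At a successor, note that if $g$ takes values in $H_\beta$ and
$\beta+d\leq\alpha$, then the maps $\pnt$ already defined give $e_0$
and $e_1$ values in $H_{\beta+d}$. So the end-points give a map
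$Q_{\alpha+1}\times\partial\I\fun H_\alpha$. Let $H'_\alpha$ be
obtained from $H_\alpha$ by pushing out the inclusion
\begin{equation}
  \label{eq:cells}
  S_\alpha+\bigl(Q_\alpha\times\I\;\cup\;Q_{\alpha+1}\times\partial\I\bigr)
  \;\subseteq\;
  S_{\alpha+1}+\bigl(Q_{\alpha+1}\times\I\bigr)
\end{equation}
This extends $\pnt$ and $\pth$. Since $L\fun\Gamma$ is a trivial
fibration, $H_\alpha\fun L$ extends to a map $H'_\alpha\fun L$ over
$\Gamma$. Factor it as a trivial cofibration followed by a Kan
fibration, and apply Lemma~\ref{lem:min} over $L$ to the subset
$H'_\alpha$. The result is a Kan fibration $H_{\alpha+1}\fun L$ such
that
\begin{enumerate}
\item[(C1)] $H'_\alpha\subseteq H_{\alpha+1}$ is a trivial
  cofibration;
\item[(C2)] each simplex of $H_{\alpha+1}$ outside $H'_\alpha$ is
  alone in its class, classes being taken over $L$.
\end{enumerate}
Property (C2) is what keeps the result in the same universe as the
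signature.

\begin{lem}
  \label{lem:fibre}
  For each vertex $v$ of $\Gamma$, the inclusion of fibres
  $H'_\alpha|v\subseteq H_{\alpha+1}|v$ is a weak equivalence.
\end{lem}
\proof Factor $v$ as a trivial cofibration $\Delta^0\fun\Gamma_v$
followed by a Kan fibration $\Gamma_v\fun\Gamma$. Call a family $Z$
over $\Gamma$ \emph{good} if $Z|v\fun Z|\Gamma_v$ is a weak
equivalence. Kan families are good. Good families are closed under
product with a fixed simplicial set and, by the glueing lemma, under
pushouts along monomorphisms. So $H'_\alpha$ and $H_{\alpha+1}$ are
both good. By (C1), $H'_\alpha|\Gamma_v\fun H_{\alpha+1}|\Gamma_v$ is
the pullback of a weak equivalence along a Kan fibration. The claim
follows by two-out-of-three. \qed

\begin{lem}[\textbf{Size and convergence}]
  \label{lem:size}
  Let $\Gamma'$ be the simplicial subset generated by a simplex
  $\gamma$. Write $\nu=\nu(\gamma)$ and $\mu=\mu(\gamma)$, and let
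  $\xi$ be the successor cardinal of $\nu$. Then $H_\xi|\Gamma'$ has
  at most $\mu$ simplices. Over $\Gamma'$ we have $S(H_\xi)=S_\xi$,
  $Q(H_\xi)=Q_\xi$, and $H_\alpha=H_\xi$ for all $\alpha\geq\xi$.
\end{lem}
\proof We restrict everything to $\Gamma'$, which is countable. Then
$L$ has at most $\mu$ simplices. We show by induction on
$\alpha\leq\xi$ that so does $H_\alpha$. Limit stages are covered by
$\xi\leq\mu$. If the claim holds for $H_\alpha$, then it holds for
$S(H_\alpha)$ and $Q(H_\alpha)$, since $\mu^\nu=\mu$, and so for
$H'_\alpha$.

Let $F$ be the fibre of $H_{\alpha+1}\fun L$ at a vertex of $L$ over
$v$. Since $L|v$ is contractible, $F$ is weakly equivalent to
$H_{\alpha+1}|v$, and so to $H'_\alpha|v$ by Lemma~\ref{lem:fibre}.
Hence $\pi_0F$ and all homotopy groups of $F$ have at most $\mu$
elements. Over any $k$-simplex of $L$, the fibration is fibre homotopy
equivalent to $\Delta^k\times F$ for such an $F$. So the set of
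classes at that simplex with a given boundary is either empty or in
bijection with some $\pi_kF$. By (C2), a $k$-simplex outside
$H'_\alpha$ is determined by its image in $L$, its boundary and its
class. By induction on $k$ there are at most $\mu$ of these. This
completes the proof of the bound.

A simplex of $S(H_\xi)$ or $Q(H_\xi)$ involves at most $\nu$ simplices
of $H_\xi$. Since $\xi$ is regular, they all lie in one $H_\beta$ with
$\beta<\xi$. So $S(H_\xi)=S_\xi$ and $Q(H_\xi)=Q_\xi$.

Suppose that $\alpha\geq\xi$ and $H_\alpha=H_\xi$.
Then~\eqref{eq:cells} is an equality, so $H'_\alpha=H_\alpha$ is a Kan
fibration over $L$, and hence over $\Gamma'$. By
Lemma~\ref{lem:fibre}, its inclusion in $H_{\alpha+1}$ is a weak
equivalence. A simplex of least dimension outside $H'_\alpha$ would
have its boundary in $H'_\alpha$. By (H2) over $L$, its class would
meet $H'_\alpha$, contrary to (C2). Thus $H_{\alpha+1}=H_\xi$, and the
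last claim follows by induction. \qed

It follows that the chain is eventually constant. Its final value $H$
is a Kan fibration over $L$, and has maps $\pnt:S(H)\fun H$ and
$\pth:Q(H)\times\I\fun H$ with the required end-points. We have
$\size{H}{\gamma}\leq\mu(\gamma)<\kappa_n$, so by
Lemma~\ref{lem:label} the family $H$ over $\Gamma$ is saturated at
every simplex. Replace each $H_\gamma$ by its cardinal and mark
\emph{all} vertices of $\Gamma$. This makes $H$ a type of level $n$.
By (I1) its identity types are whole path spaces, so $\pth$ interprets
the path constructors.

\subsection{Elimination and computation}

\begin{thm}[\textbf{Strict eliminators}]
  \label{thm:elim}
  The type $H$ has eliminators $\ind$ and $\rec$ that satisfy the
  computation rules in Figure~\ref{fig:rules}.
\end{thm}
\proof For each $n'$, extending $\Gamma$ by $P:H\fun\Univ_{n'}$ and
the methods $m$ and $q$ gives a Kan fibration over $\Gamma$. Let
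$\Theta\fun\Gamma$ be the union of these. We pull the whole
construction of Section~\ref{sec:form} back to $\Theta$, keeping the
same names. This preserves the pushouts and unions. It also preserves
(C1), because $\Theta\fun\Gamma$ is a Kan fibration.

We define a section $f$ of $P$ over $H_\alpha$, by recursion on
$\alpha$, such that
\begin{align}
  f(\pnt a\,g)&=m\,a\,g\,(f\circ g)&&\text{on $S_\alpha$}
                                      \label{eq:inv1}\\
  \rho(f\circ\pth c\,g)&=q\,c\,g\,(f\circ g)&&\text{on $Q_\alpha$}
                                               \label{eq:inv2}
\end{align}
where $\rho$ is as in Corollary~\ref{cor:apd}. At limit ordinals we
take unions. Suppose that $f$ is defined on $H_\alpha$. The right-hand
side of~\eqref{eq:inv1} makes sense on $S_{\alpha+1}=S(H_\alpha)$, and
we use it as the definition there. On $Q_{\alpha+1}$, induction on
point terms using~\eqref{eq:inv1} gives $f\,e_0=e_0'$ and
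$f\,e_1=e_1'$, where $g'$ is $f\circ g$. So over $Q_{\alpha+1}$ we
have a trivial fibration
\[
  \rho:\Lift(P,\pth c\,g,f\,e_0,f\,e_1)\fun
  \Id(\tr^P(\pth c\,g)\,e_0',\;e_1')
\]
and a section $q\,c\,g\,(f\circ g)$ of its codomain.
By~\eqref{eq:inv2}, $f\circ\pth c\,g$ lifts this section over
$Q_\alpha$. Extend the lift to $Q_{\alpha+1}$. It is a section of $P$
along $\pth:Q_{\alpha+1}\times\I\fun H$ that agrees with $f$ on
$Q_\alpha\times\I\cup Q_{\alpha+1}\times\partial\I$. We have now
defined $f$ on the pushout $H'_\alpha$. Since $P$ is Kan, it extends
to $H_{\alpha+1}$ by (C1).

In the end $f$ is defined on $H$, and~\eqref{eq:inv1} is the
computation rule for points. By Corollary~\ref{cor:apd}
and~\eqref{eq:inv2},
\[
  \apd f\,(\pth c\,g)=\rho(f\circ\pth c\,g)=q\,c\,g\,(f\circ g)
\]
which is the rule for paths. The construction of $\rec$ is the same,
with $\rho'$ in place of $\rho$. \qed

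Together with Sections~\ref{sec:marked} and~\ref{sec:id}, this proves
Theorem~\ref{thm:main}. Consistency follows because the empty type has
no section over $\Delta^0$.

\begin{rem}[\textbf{Cumulativity}]
  A type former such as the pushout has a context of parameters
  $\Gamma_n$ for each level $n$, with $\Gamma_n\subseteq\Gamma_{n+1}$.
  The construction works over any simplicial set and its size bound is
  local. So we may carry it out once over $\bigcup_n\Gamma_n$. The
  type, its constructors and its eliminators then do not depend on the
  level at which the parameters are considered.
\end{rem}

\subsection{Constructors of higher dimension}
\label{sec:higher}

Cells of higher dimension can be attached by pushouts, to which
Theorem~\ref{thm:main} applies. The Book also presents the spheres and
the torus directly, by constructors of higher dimension. We now show
that these presentations can have judgemental rules too.

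Call a type \emph{minimal} if it is minimal at every simplex. Identity
types have no marked vertices, so by (I2) every type of
identifications between identifications is minimal. Finite products of
minimal types are minimal.

Consider a signature of level $n$ over $\Gamma$ with no recursive
arguments. An \emph{algebra} for it is a type $X$ of level $n$ with
terms $\pnt$ and $\pth$ of the types of the constructors. For a type
$P$ over $X$, in any context over $\Gamma$, let $\Meth P$ be the type
of lists of methods. We have a map
\[
  \res:((x:X)\fun P\,x)\fun\Meth P
  \qquad\qquad
  \res f\defeq(f\circ\pnt,\;\apd f\circ\pth)
\]

\begin{thm}[\textbf{Additional methods in a minimal type}]
  \label{thm:higher}
  Every algebra $X$ can be identified with an algebra $H$ that has the
  following property. Let $P$ be a type over $H$, let $N$ be a minimal
  type over $\Meth P$, and let $\varphi\,f:N(\res f)$ be any term such
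  that
  \[
    \langle\res,\varphi\rangle:((h:H)\fun P\,h)\fun(w:\Meth P)\times N\,w
  \]
  is an equivalence. Then $\langle\res,\varphi\rangle$ has a strict
  section.
\end{thm}
\proof Here $S$ and $Q$ are fixed Kan families. Let $G$ be obtained by
attaching $Q\times\I$ to $S$ along the end-points, so that the algebra
structure gives a map $G\fun X$. Put
$\mu(\gamma)\defeq2^{\size{G}{\gamma}+\size{X}{\gamma}}$. Labelling
each $G_\gamma$ injectively gives a monomorphism $G\fun L^\mu$, and so
a monomorphism from $G$ to $H\defeq X\times_\Gamma L^\mu$. By
Lemma~\ref{lem:label}, $H$ is saturated everywhere. We mark all
vertices, and then by (I1) the map $G\fun H$ makes $H$ an algebra. The
projection $\pi:H\fun X$ is an equivalence and preserves $\pnt$. By
Corollary~\ref{cor:apd}, $\ap\pi$ sends $\pth c$ to
$\ap\mathrm{id}\,(\pth c)$, which is identified with $\pth c$. So
univalence identifies the two algebras.

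We claim that $\res$ is a Kan fibration for $H$. It is the composite
of restriction of sections from $H$ to $G$ with a dependent product of
the trivial fibrations $\rho$. For a horn $\Lambda\subseteq\Delta^k$,
a lifting problem for the restriction map asks us to extend a section
of $P$ along
\[
  H|\Lambda\;\cup\;G|\Delta^k\;\subseteq\;H|\Delta^k
\]
The inclusion $H|\Lambda\subseteq H|\Delta^k$ is a trivial cofibration
because $H$ is Kan. So is $G|\Lambda\subseteq G|\Delta^k$, by the
glueing lemma. By two-out-of-three, so is the displayed inclusion, and
the claim follows.

Thus $\langle\res,\varphi\rangle$ is a weak equivalence of Kan
families over $\Meth P$. Its codomain is minimal, so by (H2) it is a
trivial fibration and has a section. \qed

\begin{cor}[\textbf{Spheres and the torus}]
  \label{cor:torus}
  The spheres $S^k$ for $k\geq2$ and the torus, presented as
  in~\cite[Sections~6.4 and~6.6]{HoTT}, have interpretations in which
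  all their computation rules are judgemental.
\end{cor}
\proof Each presentation consists of a non-recursive signature and one
higher constructor. The method for that constructor is an
identification between identifications, so its type $N$ is minimal.
Let $\varphi\,f$ be the action of $f$ on the higher constructor. For
the torus this includes the adjustment of the boundary by the lemma
that $\apd$ preserves concatenation; any proof of that lemma may be
used. The usual construction of these types from
pushouts~\cite[Sections~6.5--6.8]{HoTT} (see also~\cite{Lean}) gives
an algebra $X$ and a higher constructor for which
$\langle\res,\varphi\rangle$ is an equivalence for every $P$.
Transport the constructor and this property to the algebra $H$ of
Theorem~\ref{thm:higher}. A strict section for the generic $P$ is an
eliminator that satisfies all the computation rules strictly. \qed

\section{Related Work}
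\label{sec:rel}

The closest work is that of Lumsdaine and Shulman~\cite{LS}, who model
a wide class of higher inductive types in suitable model categories.
Their path rules are strict for primitive dependent identity types and
propositional for the defined ones, and their construction does not
give universes closed under these types. Our chain $H_\alpha$ follows
their idea of combining constructors with fibrant replacement, and
resembles Kelly's construction of free algebras~\cite{Kelly}. We keep
it small by using minimal fibrations, which Voevodsky used to prove
Theorem~\ref{thm:vv}(1).

Coquand, Huber and M\"ortberg~\cite{CHM} and Cavallo and
Harper~\cite{CH} give cubical accounts with strict rules for all
constructors, and~\cite{CHM} establishes closure of universes. Their
rules are stated for path types. Identity types with a judgemental
rule for $\Jel$ are a separate construction in that
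setting~\cite{Swan}. Dybjer and Moeneclaey~\cite{DM} interpret
finitary higher inductive types in groupoids. There any two
identifications that can be identified are equal, so the difficulty
does not arise; but all types are $1$-types, which rules out a
hierarchy of univalent universes. To our knowledge,
Theorem~\ref{thm:main} gives the first model with such a hierarchy in
which~\eqref{eq:circle} holds for the Book's $\apd$.

Several questions remain. In dimensions above one we have treated only
the cases covered by Theorem~\ref{thm:higher}, and not the general
higher inductive-inductive signatures of Kaposi and
Kov\'acs~\cite{KK}. Our arguments use the axiom of choice and the
skeleta of simplicial sets, so they give neither a constructive model
nor a model in every $\infty$-topos. Finally, we have not shown that
the judgemental rules are conservative over the propositional ones.
Bocquet~\cite{Bocquet} reduces questions of that kind to acyclicity
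conditions, and it would be interesting to know whether they hold for
the rules in Figure~\ref{fig:rules}.

\end{document}
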